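\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\w}{{\sf w}}
\newcommand{\pp}{{\sf p}}
\newcommand{\Park}{\mathcal{PW}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\mk}[1]{\langle #1\rangle}

\title{Fixed Points of Parking Functions by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

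\begin{abstract}
McCammond, Thomas, and Williams showed that a word in $[m]^n$, acting on a Weyl
chamber in $\RR^m$, has a fixed point exactly when it is a rational parking
function, and that it then has one fixed point or infinitely many according to
whether $m$ and $n$ are coprime. We give a short, elementary proof of their
theorem, based on the observation that the action preserves the coordinatewise
order. The proof uses no topology and treats all parking functions at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parking Words}
\emph{Throughout, $m$ and $n$ are arbitrary positive integers and
$d:=\gcd(m,n)$.} Write $[m]:=\{0,1,\ldots,m-1\}$. A word
$\pp=\pp_0\cdots\pp_{n-1}\in[m]^n$ is an \defn{$(m,n)$-parking word} if
\begin{equation}\label{eq:park}
\big|\{j:\pp_j<k\}\big|\geq \frac{kn}{m}\qquad\text{for }1\leq k\leq m,
\end{equation}
and $\Park_m^n$ denotes the set of these words. Taking $m=n+1$ gives the
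classical parking functions of Konheim and Weiss~\cite{KW}.

\subsection{The Fixed Point Characterization}
Let
\[
V^m:=\{\xx\in\RR^m: x_0\leq x_1\leq\cdots\leq x_{m-1}\},
\]
and let $V_0^m$ consist of the points of $V^m$ with coordinate sum zero.
Following~\cite{MTW}, a letter $i\in[m]$ acts on $V^m$ and on $V_0^m$ by
\[
i(\xx):=\sort(\xx+m\ee_i-\one),
\]
where $\ee_i$ is a standard basis vector, $\one=(1,\ldots,1)$, and $\sort$ puts
the coordinates in weakly increasing order. A word acts one letter at a time,
starting from the left. Our purpose is to give a simple proof of the following
theorem of McCammond, Thomas, and Williams.

\begin{theorem}[{\cite[Theorem 1.1]{MTW}}]\label{thm:main}
Let $\w\in[m]^n$. In $V_0^m$, the word $\w$ has
\begin{itemize}
\item {\bf exactly one} fixed point if $\w\in\Park_m^n$ and $d=1$;
\item {\bf infinitely many} fixed points if $\w\in\Park_m^n$ and $d>1$; and
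\item {\bf no} fixed point if $\w\notin\Park_m^n$.
\end{itemize}
\end{theorem}

The three cases are exhaustive and their conclusions are mutually exclusive, so
each implication is an equivalence.

The proof rests on one observation. The action preserves both the coordinatewise
order and the coordinate sum, so any point that is \emph{comparable} to its image
is fixed. We find a first such point by iterating
$\xx\mapsto\max(\zero,\w(\xx))$, and we find further ones as coordinatewise
maxima of finite orbits.

\subsection{Context and History}
Theorem~\ref{thm:main} was introduced in order to invert the zeta map on rational
parking functions, which settled a conjecture of Gorsky, Mazin, and
Vazirani~\cite[Conjecture 1.4]{GMV}. The only earlier proof known to us is the
original one. For words satisfying~\eqref{eq:park} strictly for all $k<m$, it
estimates a quadratic form far from the origin and applies Brouwer's fixed point
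theorem. When $d>1$, it applies Brouwer's theorem a second time, on a sphere
normal to a face of the affine braid arrangement. The remaining parking words are
cut at their ``touch points,'' and rescaled fixed points of the pieces are glued
together. None of these steps is needed here. We do keep two short arguments
from~\cite{MTW}, and we prove both in full: the one on residues
(Lemma~\ref{lem:residues}) and the one excluding non-parking words
(Lemma~\ref{lem:none}). Nelson~\cite{Nelson} has since studied fixed and periodic
points in more detail, taking Theorem~\ref{thm:main} as an input.

The closest precedent for our existence proof concerns Dyck paths, which
correspond to increasing parking words. Thomas and Williams~\cite{TW}, and then
Garsia and Xin~\cite{GX}, invert the sweep map by moving the levels of a path in
one direction until they balance. The termination proof in~\cite{GX} plays an
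empty row against the Dyck condition, much as we play a large gap
against~\eqref{eq:park}. The solutions in~\cite{TW} also form a lattice under the
componentwise order.

The order-theoretic tools are standard. Iterating a monotone map from the bottom
is the constructive form of the Knaster--Tarski theorem~\cite{Tarski}. Maps that
preserve an order and a sum were studied by Crandall and Tartar~\cite{CT}. Taking
the maximum of an orbit, and examining the set of coordinates that escape to
infinity, are familiar devices in nonlinear Perron--Frobenius
theory~\cite{GG,AGH}. Our contribution is to bring these ideas to bear on the
action of parking words, together with the perturbation argument of
Lemma~\ref{lem:split}. No result from the papers above is assumed.

\subsection{Outline of the Paper}
Section~\ref{sec:actions} records three basic properties of the action, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
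Section~\ref{sec:dimension}, which is not needed for the theorem, shows that the
same lemmas give the dimension of the set of fixed points.

\section{Words and Actions}\label{sec:actions}

Fix $\w\in[m]^n$. We work in $V^m$ and write
$\Fix(\w):=\{\xx\in V^m:\w(\xx)=\xx\}$. The action preserves the coordinate sum
and commutes with adding multiples of $\one$. Hence $\Fix(\w)$ is a union of lines
$\xx+\RR\one$, and each of these lines contains exactly one fixed point in
$V_0^m$.

\subsection{Order}
Write $\xx\leq\yy$ if $x_i\leq y_i$ for all $i$, and write $\xx\vee\yy$ for the
coordinatewise maximum. Note that $V^m$ is closed under $\vee$.

\begin{lemma}\label{lem:order}
Let $\xx,\yy\in V^m$.
\begin{enumerate}
\item[(a)] If $\xx\leq\yy$, then $\w(\xx)\leq\w(\yy)$.
\item[(b)] If $\w(\xx)\leq\xx$ or $\w(\xx)\geq\xx$, then $\xx\in\Fix(\w)$.
\item[(c)] If $\w$ permutes a finite nonempty set $X\subset V^m$, then
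$\bigvee X\in\Fix(\w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$th smallest entry of a vector is a weakly increasing function of each
entry. So sorting preserves $\leq$, as does translation, and (a) follows.
Comparable vectors with the same sum are equal, which gives (b). For (c), let
$\zz=\bigvee X$. By (a) we have $\w(\zz)\geq\bigvee\w(X)=\zz$, and (b) applies.
\end{proof}

\subsection{Tail Sums}
For $k\in[m]$, define
\[
S_k(\xx):=x_k+\cdots+x_{m-1}\qquad\text{and}\qquad
\delta_k:=m\,\big|\{j:\w_j\geq k\}\big|-n(m-k).
\]
Since $\delta_k=kn-m\,|\{j:\w_j<k\}|$, the word $\w$ is a parking word if and only
if $\delta_k\leq0$ for all $k\in[m]$.

\begin{lemma}\label{lem:tail}
For $\xx\in V^m$ and $k\in[m]$, we have
\[S_k(\w(\xx))\geq S_k(\xx)+\delta_k,\]
with equality if $k=0$ or $x_k-x_{k-1}\geq mn$.
\end{lemma}

\begin{proof}
The $n$ translations by $m\ee_{\w_j}-\one$ change $S_k$ by a total of $\delta_k$.
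Sorting cannot decrease $S_k$, and it does not change $S_0$.

Now let $k>0$, and suppose that the gap $x_k-x_{k-1}$ is at least $m$. The first
$k$ entries of $\xx+m\ee_i-\one$ are at most $x_{k-1}+m-1$, and the others are at
least $x_k-1$. So sorting leaves $S_k$ unchanged, and the letter $i$ shrinks the
gap by at most $m$. If the gap starts out at least $mn$, this reasoning applies to
all $n$ letters.
\end{proof}

\subsection{Residues}
Congruences are between real numbers: $a\equiv b\pmod m$ means $a-b\in m\ZZ$.

\begin{lemma}[{cf.~\cite[Lemma 2.5]{MTW}}]\label{lem:residues}
The coordinates of any $\xx\in\Fix(\w)$ can be split into $d$ blocks of size
$m/d$, so that coordinates in the same block are congruent modulo $d$.
\end{lemma}

\begin{proof}
Modulo $m$, a letter subtracts $1$ from every coordinate and then permutes the
coordinates. The multiset of residues of $\xx$ modulo $m$ is therefore invariant
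under subtracting $n$, so it is a union of orbits of this operation. Each orbit
has $m/d$ elements, all congruent modulo $d$.
\end{proof}

\section{The Characterization of Parking Words}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has four parts:
\begin{itemize}
\item Lemma~\ref{lem:exist}: every parking word has a fixed point.
\item Lemma~\ref{lem:unique}: when $d=1$, all fixed points lie on one line
$\xx+\RR\one$.
\item Lemma~\ref{lem:split}: every fixed point can be perturbed in $m/d$ of its
coordinates.
\item Lemma~\ref{lem:none}: only parking words have fixed points.
\end{itemize}

\subsection{Parking words}

\begin{lemma}\label{lem:exist}
If $\w\in\Park_m^n$, then the sequence
\[
\xx^{(0)}:=\zero,\qquad \xx^{(t+1)}:=\zero\vee\w(\xx^{(t)})
\]
is eventually constant, and its final value is a fixed point of $\w$.
\end{lemma}

\begin{proof}
The $\xx^{(t)}$ are integer points of $V^m$. Since $\xx^{(0)}\leq\xx^{(1)}$,
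Lemma~\ref{lem:order}(a) and induction give $\xx^{(t)}\leq\xx^{(t+1)}$ for all
$t$.

Suppose that the sequence is unbounded, and let $k$ be the least index with
$x^{(t)}_k\to\infty$. For all large $t$ we have $x_k^{(t+1)}>0$, so
$\xx^{(t+1)}$ and $\w(\xx^{(t)})$ agree in coordinates $k,\ldots,m-1$. By the
minimality of $k$, for all large $t$ we also have $k=0$ or
$x^{(t)}_k-x^{(t)}_{k-1}\geq mn$. Lemma~\ref{lem:tail} then gives
\[
S_k(\xx^{(t+1)})=S_k(\w(\xx^{(t)}))=S_k(\xx^{(t)})+\delta_k\leq S_k(\xx^{(t)})
\]
for all large $t$, which contradicts $S_k(\xx^{(t)})\to\infty$.

The sequence is therefore bounded, and so eventually constant. Its final value
satisfies $\xx=\zero\vee\w(\xx)\geq\w(\xx)$, and is fixed by
Lemma~\ref{lem:order}(b).
\end{proof}

\begin{example}
For $(m,n)=(3,5)$ and $\w=10011$, the sequence is
\[
(0,0,0),\ (0,1,1),\ (0,2,2),\ (0,3,3),\ (0,4,4),\ (0,4,5),\ (0,4,5),\ \ldots.
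\]
The corresponding fixed point in $V_0^3$ is $(-3,1,2)$.
\end{example}

\subsection{The coprime case}

\begin{lemma}\label{lem:unique}
If $d=1$ and $\xx,\yy\in\Fix(\w)$, then $\xx-\yy\in\RR\one$.
\end{lemma}

\begin{proof}
Otherwise $x_i-y_i<x_j-y_j$ for some $i$ and $j$. For every $s$ between these two
numbers, the point $\zz=\xx\vee(\yy+s\one)$ is fixed by Lemma~\ref{lem:order}(c),
and $z_j-z_i=x_j-y_i-s$. By Lemma~\ref{lem:residues}, this difference is an
integer. That cannot hold for a whole interval of values of $s$.
\end{proof}

\subsection{The non-coprime case}
We mark one coordinate of a fixed point by raising it slightly, and we follow the
mark as the word acts. The key is that two marks in the same residue class modulo
$m$ cannot pass each other.

\begin{lemma}\label{lem:split}
Let $\xx\in\Fix(\w)$, and let $c$ be a coordinate of $\xx$. For every sufficiently
small $\varepsilon>0$, there is a fixed point obtained from $\xx$ by adding
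$\varepsilon$ to exactly $m/d$ coordinates, all congruent to $c$ modulo $d$.
\end{lemma}

\begin{proof}
Consider the points $\yy$ visited by $\xx$ as the letters of $\w$ are applied,
including $\xx$ itself. Let $\varepsilon$ be smaller than every positive
difference between two coordinates of such a point. If $a$ occurs as a coordinate
of $\yy$, let $\yy\mk{a}\in V^m$ be the result of adding $\varepsilon$ to the last
occurrence of $a$. If $i$ is the next letter to be applied to $\yy$, then
\[
i(\yy\mk{a})=i(\yy)\mk{a'},
\]
where $a'=a-1+m$ if the marked coordinate is in position $i$, and $a'=a-1$
otherwise. In particular, if $a<b$ and $a\equiv b\pmod m$, then
$a'\equiv b'\pmod m$ and
\[
a'\leq a-1+m\leq b-1\leq b'.
\]
Composing over the $n$ letters gives $\w(\xx\mk{a})=\xx\mk{f(a)}$. Here $f$ maps
the finite set $\{x_0,\ldots,x_{m-1}\}$ to itself, satisfies
$f(a)\equiv a-n\pmod m$, and is weakly increasing on each residue class modulo
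$m$.

Let $r=m/d$, the additive order of $n$ modulo $m$. Then $f^r$ maps each residue
class to itself and is weakly increasing there. So the sequence
$c,f^r(c),f^{2r}(c),\ldots$ is monotone, and it reaches a value $a$ with
$f^r(a)=a$. The $r$ values $a,f(a),\ldots,f^{r-1}(a)$ are distinct modulo $m$ and
congruent to $c$ modulo $d$. The word $\w$ cyclically permutes the points
$\xx\mk{a},\xx\mk{f(a)},\ldots,\xx\mk{f^{r-1}(a)}$, and by
Lemma~\ref{lem:order}(c) their maximum is the required fixed point.
\end{proof}

\begin{example}
For $(m,n)=(4,2)$, the word $\w=01$ fixes $\xx=(0,2,2,4)$. Marking $c=0$ gives
\[
(\varepsilon,2,2,4)\mapsto(0,2,2+\varepsilon,4)\mapsto(0,2,2,4+\varepsilon)
\mapsto(0,2,2+\varepsilon,4),
\]
so that $f(0)=2$, $f(2)=4$, and $f(4)=2$. The maximum of the $2$-cycle is the
fixed point $(0,2,2+\varepsilon,4+\varepsilon)$.
\end{example}

\subsection{Non-parking words}

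\begin{lemma}[{cf.~\cite[Lemma 3.9]{MTW}}]\label{lem:none}
If $\w\notin\Park_m^n$, then $\Fix(\w)$ is empty.
\end{lemma}

\begin{proof}
Some $\delta_k$ is positive, so $S_k(\w(\xx))>S_k(\xx)$ for every $\xx\in V^m$ by
Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-parking words are handled by Lemma~\ref{lem:none}. A parking word has a fixed
point $\xx$ by Lemma~\ref{lem:exist}. If $d=1$, then $\Fix(\w)=\xx+\RR\one$ by
Lemma~\ref{lem:unique}, so there is exactly one fixed point in $V_0^m$. If $d>1$,
then $0<m/d<m$, and for each small $\varepsilon>0$ Lemma~\ref{lem:split} gives a
fixed point $\zz$ such that the entries of $\zz-\xx$ take exactly the two values
$0$ and $\varepsilon$. Different choices of $\varepsilon$ give different lines
$\zz+\RR\one$, and hence infinitely many fixed points in $V_0^m$.
\end{proof}

\section{Affine Dimension}\label{sec:dimension}

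McCammond, Thomas, and Williams also determine the dimension of the set of fixed
points~\cite[Sections 2.4 and 3]{MTW}. We recover this refinement as well. The
convexity argument below is theirs, the upper bound is a variant of theirs, and
the lower bound comes from Lemma~\ref{lem:split}.

\begin{proposition}
If $\w\in\Park_m^n$, then $\Fix(\w)\cap V_0^m$ is convex of dimension $d-1$.
\end{proposition}

\begin{proof}
It suffices to show that $\Fix(\w)$ is convex of dimension $d$. By the
rearrangement inequality, sorting does not increase Euclidean distances, and so
neither does $\w$. If $\zz$ lies on the segment between two fixed points, then
$\w(\zz)$ is at least as close as $\zz$ to each of them, which forces
$\w(\zz)=\zz$. Thus $\Fix(\w)$ is convex. By Lemma~\ref{lem:residues}, it is
covered by countably many affine subspaces of dimension $d$, so its dimension is
at most $d$.

By Lemma~\ref{lem:exist}, we may choose $\xx\in\Fix(\w)$ whose coordinates occupy
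as many residue classes modulo $d$ as possible. Each occupied class contains at
least $m/d$ coordinates, by Lemma~\ref{lem:residues}. None contains more, since
Lemma~\ref{lem:split} would then split it in two. So there are $d$ classes, whose
index sets $A_1,\ldots,A_d$ all have size $m/d$. For small $\varepsilon>0$,
Lemma~\ref{lem:split} now says that each of the $d$ points
$\xx+\varepsilon\sum_{i\in A_s}\ee_i$ is fixed. These points and $\xx$ are
affinely independent, so the dimension is at least $d$.
\end{proof}

\end{document}
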